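\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\setlist[enumerate]{label=\textnormal{(\arabic*)}}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{problem}[thm]{Problem}
\newtheorem*{introPetri}{Theorem~\ref{thm:petri}}
\newtheorem*{introTheta}{Theorem~\ref{thm:theta}}
\newtheorem*{introOrd}{Theorem~\ref{thm:ordinary}}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\cO}{\mathcal O}
\newcommand{\sX}{\mathscr X}
\newcommand{\sL}{\mathscr L}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Gm}{\mathbf G_{\mathrm m}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}
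\DeclareMathOperator{\mult}{mult}

\title{Singularities of Raynaud's theta divisor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a Gieseker--Petri theorem for the bundle of locally exact differentials on a general curve of genus $g$ in characteristic $p>0$. It determines the singularities of Raynaud's theta divisor on the Jacobian: the Riemann singularity theorem holds, the divisor is smooth for $g\leq 3$, and its singular locus has pure dimension $g-4$ for $g\geq 4$. This strengthens the normality theorem of Tong (Math.~Z.~264: 521--569, 2010). We also prove that the divisor is reduced for every ordinary curve.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}
Let $X$ be a smooth projective connected curve of genus $g\geq 2$ over an algebraically closed field $k$ of characteristic $p>0$, and let $F\colon X\to X'$ be its relative Frobenius. The sheaf of locally exact differentials
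\[
B=F_*\cO_X/\cO_{X'}
\]
is a vector bundle on $X'$ of rank $p-1$ and slope $g-1$. Raynaud \cite[Thm.~4.1.1]{Ray82} proved that $H^0(X',B\otimes L)=0$ for a general line bundle $L$ of degree zero. The determinant of cohomology therefore defines an effective divisor $\Theta\subset\Pic^0(X')$, supported on the remaining $L$. This is \emph{Raynaud's theta divisor}. We are concerned with the following problem.

\begin{problem}\label{prob:main}
Determine the singularities of $\Theta$. More generally, determine the dimensions and the singularities of the loci in $\Pic(X')$ where $h^0(X',B\otimes L)$ jumps.
\end{problem}

Theorems~\ref{thm:BN} and~\ref{thm:theta} solve this problem for a general curve, for all $g$ and all $p$. Every jumping locus has the expected dimension and the singularities of a generic determinantal variety. Theorem~\ref{thm:ordinary} gives information on special curves as well: $\Theta$ has no multiple component as soon as $X$ is ordinary.

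\medskip

When $p=2$, the bundle $B$ is a theta characteristic, and the problem belongs to classical Brill--Noether theory. For odd $p$, the closest earlier work is that of Tong \cite{Ton10}. His main geometric theorem says that $\Theta$ is integral and normal for a general curve, so that its singular locus has dimension at most $g-3$. To our knowledge, this was the best bound available for arbitrary $p$. Tong also showed that $\Theta$ is always singular when $g\geq 4$, that it may fail to be normal on special curves, and that it is reduced for all curves when $p=3$.

Analogous jumping loci are understood when $B$ is replaced by a general vector bundle, by work of Teixidor i Bigas \cite{Tei14} and of Hitching, Hoff and Newstead \cite{HHN21}. Those results do not apply here, because $B$ is determined by the curve and cannot be moved.

\medskip

Our proof follows the plan of Eisenbud and Harris \cite{EH83} for the classical Gieseker--Petri theorem, in the form given by Welters \cite{Wel85}: we specialize a tensor in the kernel of the Petri map to a chain of elliptic curves. The classical argument exploits the cancellation of leading terms in such a tensor. Here the Petri map involves the Cartier operator, which kills most leading terms outright, so no cancellation is forced. Three ingredients take its place.

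\smallskip

$\bullet$ The first is an inequality for the orders of an exact differential at three points of the projective line (Lemma~\ref{lem:three}). It becomes linear once the integers prime to $p$ are numbered consecutively.

\smallskip

$\bullet$ The second is a Tate curve with two marked points, which cut its skeleton into arcs of incommensurable lengths. Such loops are familiar from the tropical proofs of the Brill--Noether and Gieseker--Petri theorems \cite{CDPR12,JP14}. On this curve, the three-point inequality leaves room for only one pair of differentials with positive total order at both points, and that pair is not orthogonal (Proposition~\ref{prop:pairs}).

\smallskip

$\bullet$ The third is the vanishing of residues at separating nodes (Lemma~\ref{lem:residue}), which rules out total order zero. This is the simplest of the global residue conditions of \cite{BCGGM18}. In residue characteristic zero, those conditions are established for limit canonical series in \cite{AEG24}. We prove directly the case needed in characteristic $p$.

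\subsection{The Petri map}
The exterior derivative identifies $B$ with the kernel of the Cartier operator $C\colon F_*\omega_X\to\omega_{X'}$. By \cite[\S4.1]{Ray82}, the formula $\pair{df}{dh}=C(f\,dh)$ defines a perfect pairing $B\otimes B\to\omega_{X'}$. Thus, for a line bundle $L$ on $X'$, the space $H^0(B\otimes L^{-1})$ is Serre dual to $H^1(B\otimes L)$, and there is a \emph{Petri map}
\[
\mu_L\colon H^0(X',B\otimes L)\otimes H^0(X',B\otimes L^{-1})\longrightarrow H^0(X',\omega_{X'}),
\qquad \alpha\otimes\beta\longmapsto\pair\alpha\beta.
\]

\begin{introPetri}
If $X$ is a general curve of genus $g\geq2$, then $\mu_L$ is injective for every line bundle $L$ on $X'$.
\end{introPetri}

\subsection{Brill--Noether loci}
From this we deduce the dimension, the numerical class and the local structure of each jumping locus; see Theorem~\ref{thm:BN}. In degree zero, the result is the following.

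\begin{introTheta}
Let $X$ be a general curve of genus $g\geq2$. Then
\[
\mult_L\Theta=h^0(X',B\otimes L)\qquad\text{for every }L\in\Pic^0(X').
\]
The divisor $\Theta$ is smooth if $g\leq3$. If $g\geq4$, its singular locus is nonempty of pure dimension $g-4$. If $g=4$, it consists of $2(p-1)^4$ ordinary double points.
\end{introTheta}

\subsection{Ordinary curves}
The curve $X$ is \emph{ordinary} if $H^0(X',B)=0$. Write $V=F^*\colon\Pic^0(X')\to\Pic^0(X)$. Our last theorem has an independent proof, by a trace argument on the Jacobian.

\begin{introOrd}
If $X$ is ordinary, then $\Theta$ is reduced. Moreover, each irreducible component of $\Theta$ contains a point of $\ker V$ that lies on no other component.
\end{introOrd}

Tong asks in the introduction of \cite{Ton10} whether $\Theta$ is irreducible for every curve. We do not answer that question, nor do we prove reducedness for curves that are not ordinary.

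\subsection{Related work}
The torsion points of order prime to $p$ on $\Theta$ detect the cyclic \'etale covers of $X$ whose new part is not ordinary. For this reason $\Theta$ is a basic tool in the study of fundamental groups of curves in characteristic $p$; see \cite{Ray02,PS03,Tam04}. Line subbundles of $B$ were studied by Tango \cite{Tan72}, and Joshi \cite{Jos04} proved that $B$ is stable. The Petri theorem for line bundles is due to Gieseker \cite{Gie82}.


\section{Locally exact differentials}\label{sec:exact}

In this section, $Y$ is a smooth curve over an algebraically closed field of characteristic $p$, with relative Frobenius $F\colon Y\to Y'$, and $L$ is a line bundle on $Y'$.

\subsection{Local formulas}
By the projection formula, a meromorphic section of $B\otimes L$ is the same as a meromorphic section of $\omega_Y\otimes F^*L$ killed by the Cartier operator. We call such a section an \emph{exact $L$-form}. In local computations we always trivialize $F^*L$ by pulling back a generator of $L$, and we use the dual generator for $L^{-1}$.

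Let $z$ be a meromorphic function with $dz\neq0$, let $Z$ be the function on $Y'$ with $F^*Z=z^p$, and put $D=z\,d/dz$. A meromorphic function $f$ can be written uniquely as $\sum_{i=0}^{p-1}f_iz^i$, with the $f_i$ pulled back from $Y'$. Then $C(f\,dz/z)=f_0\,dZ/Z$ and $f_0=f-D^{p-1}f$. Hence
\begin{equation}\label{eq:exact}
f\,\frac{dz}z\ \text{ is exact}\quad\Longleftrightarrow\quad D^{p-1}f=f.
\end{equation}
The same holds for Laurent series, formal or convergent on an annulus. Thus $\sum a_iz^i\,dz/z$ is exact if and only if $a_i=0$ whenever $p\mid i$. For two exact forms, we have
\begin{equation}\label{eq:pairing}
\Big\langle\sum_{p\nmid i} a_iz^i\frac{dz}z,\ \sum_{p\nmid j} b_jz^j\frac{dz}z\Big\rangle
=\sum_{m}\Big(\sum_{i+j=pm}\frac{a_ib_j}{i}\Big)Z^m\frac{dZ}Z.
\end{equation}

\subsection{Orders and indices}
For a nonzero exact $L$-form $\alpha$ and a point $P\in Y$, put
\[
o_P(\alpha)=\ord_P(\alpha)+1,
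\]
where $\alpha$ is viewed as a section of $\omega_Y\otimes F^*L$. If $z$ is a parameter at $P$ and $\alpha=\sum a_iz^i\,dz/z$, then $o_P(\alpha)$ is the least $i$ with $a_i\ne0$. In particular, it is prime to $p$.

\begin{defi}
The \emph{index} of an integer $i$ prime to $p$ is $\iota(i)=i-\lfloor i/p\rfloor-\frac12$.
\end{defi}

The index is an increasing bijection from $\Z\smallsetminus p\Z$ to $\Z+\frac12$. It satisfies $\iota(-i)=-\iota(i)$ and $\iota(i+p)=\iota(i)+p-1$. Consequently,
\begin{equation}\label{eq:positive}
i+j>0\quad\Longleftrightarrow\quad\iota(i)+\iota(j)\geq1.
\end{equation}

\subsection{The three-point inequality}

\begin{lemma}\label{lem:three}
Let $\alpha$ be a nonzero exact differential on $\mathbf P^1$ which is regular outside $\{0,1,\infty\}$. Then
\[
\iota(o_0(\alpha))+\iota(o_1(\alpha))+\iota(o_\infty(\alpha))\leq\tfrac12.
\]
\end{lemma}

\begin{proof}
Multiplying $\alpha$ by $z^{\pm p}$ or $(z-1)^{\pm p}$ changes neither the hypotheses nor the left-hand side. So we may assume that $a=o_0(\alpha)$ and $b=o_1(\alpha)$ lie between $1$ and $p-1$. Put $m=-o_\infty(\alpha)$. Then $\alpha=f\,dz$, where $f$ is a polynomial of degree $m-1$ divisible by $z^{a-1}(z-1)^{b-1}$. In particular, $a+b-1\leq m$. The assertion is that
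\[
a+b-1\leq m-\lfloor m/p\rfloor.
\]
This is clear if $m<p$. It is also clear if $m>2p$, since the right-hand side is then at least $2p-1$.

If $p<m<2p$, it can fail only when $m=a+b-1$. In that case $f=c\,z^{a-1}(z-1)^{b-1}$ with $c\ne0$, and the coefficient of $z^{p-1}$ in $f$ is $\pm c\binom{b-1}{p-a}$. Since $0<p-a<b-1<p$, this coefficient is nonzero. This contradicts the exactness of $\alpha$.
\end{proof}


\section{Tate curves}\label{sec:tate}

Let $k_0$ be the completed algebraic closure of $k(x,y)$ for the monomial valuation $v$ with $v(x)=\ell_1=1$ and $v(y)=\ell_2=\sqrt2$. Put $q=xy$, and consider the Tate curve $E=\Gm/q^{\Z}$ over $k_0$. Let $P$ and $Q$ be the images in $E$ of $z=1$ and $z=x$. The Frobenius twist is $E'=\Gm/q^{p\Z}$, and $F$ is given by $Z=z^p$. We refer to \cite{FvdP04} for Tate curves and functions on annuli.

In this section, \emph{all forms are assumed to be regular outside $\{P,Q\}$}.

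\subsection{Slopes}
A line bundle $L$ of degree zero on $E'$ is defined by a constant multiplier $c\in k_0^\times$, which we fix. The exact $L$-forms on $E$ are then written $f\,dz/z$, where $f$ is meromorphic on $\Gm$, has no poles outside $q^{\Z}\cup xq^{\Z}$, and satisfies
\[
f(qz)=c\,f(z),\qquad D^{p-1}f=f.
\]

Suppose $f\neq0$. For $s\in\R$, let $\gamma(s)$ be the Gauss valuation of $f$ on the circle $v(z)=s$. The function $\gamma$ is continuous and piecewise affine, and
\begin{equation}\label{eq:period}
\gamma(s+\ell_1+\ell_2)=\gamma(s)+v(c).
\end{equation}
Over each of the intervals $I_1=(0,\ell_1)$ and $I_2=(\ell_1,\ell_1+\ell_2)$, the function $f$ has a Laurent expansion $\sum_{p\nmid i}a_iz^i$, and $\gamma(s)=\min_i(v(a_i)+is)$. Thus $\gamma$ is concave on $I_1$ and on $I_2$, with slopes prime to $p$.

\begin{lemma}\label{lem:slopes}
With this notation, every nonzero exact $L$-form $\alpha=f\,dz/z$ satisfies
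\[
\iota(o_P(\alpha))+\iota(o_Q(\alpha))\leq1.
\]
If equality holds, then $\gamma$ has constant slopes $i_1$ on $I_1$ and $i_2$ on $I_2$, and
\begin{equation}\label{eq:slopes}
i_1\ell_1+i_2\ell_2=v(c),\qquad \iota(o_P(\alpha))=\tfrac12+\iota(i_2)-\iota(i_1).
\end{equation}
\end{lemma}

\begin{proof}
Scale $f$ so that $\gamma(0)=0$. Its reduction $\bar f$ on the circle $v(z)=0$ is a nonzero rational function over the residue field of $k_0$. We have
\[
\ord_0\bar f=\gamma'(0^+),\qquad\ord_\infty\bar f=-\gamma'(0^-).
\]
At any other point, the order of $\bar f$ is the sum of the orders of $f$ in the corresponding residue disc. The only possible pole of $f$ on the circle is $z=1$. Hence $\bar\alpha=\bar f\,dz/z$ is regular outside $\{0,1,\infty\}$, and $o_1(\bar\alpha)\geq o_P(\alpha)$.

The derivation $D$ does not decrease the Gauss valuation and commutes with reduction. So $\bar\alpha$ is exact by \eqref{eq:exact}, and Lemma~\ref{lem:three} gives
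\begin{equation}\label{eq:atP}
\iota(\gamma'(0^+))-\iota(\gamma'(0^-))+\iota(o_P(\alpha))\leq\tfrac12.
\end{equation}
The same argument in the coordinate $z/x$ gives
\begin{equation}\label{eq:atQ}
\iota(\gamma'(\ell_1^+))-\iota(\gamma'(\ell_1^-))+\iota(o_Q(\alpha))\leq\tfrac12.
\end{equation}
By concavity and \eqref{eq:period},
\begin{equation}\label{eq:concave}
\gamma'(0^+)\geq\gamma'(\ell_1^-),\qquad\gamma'(\ell_1^+)\geq\gamma'(0^-).
\end{equation}
Adding \eqref{eq:atP} and \eqref{eq:atQ}, and using \eqref{eq:concave}, we obtain the inequality in the statement.

If it is an equality, then so are \eqref{eq:atP}, \eqref{eq:atQ} and \eqref{eq:concave}. The slopes are therefore constant on $I_1$ and $I_2$, and \eqref{eq:slopes} follows from \eqref{eq:period} and \eqref{eq:atP}.
\end{proof}

\subsection{Positive pairs}
Now let $L$ be a line bundle of arbitrary degree on $E'$.

\begin{defi}
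A \emph{positive pair} for $L$ consists of a nonzero exact $L$-form $\alpha$ and a nonzero exact $L^{-1}$-form $\beta$ such that
\[
o_P(\alpha)+o_P(\beta)>0\qquad\text{and}\qquad o_Q(\alpha)+o_Q(\beta)>0.
\]
\end{defi}

\begin{prop}\label{prop:pairs}
Let $(\alpha,\beta)$ be a positive pair for $L$. Then:
\begin{enumerate}
\item Every positive pair for $L$ is of the form $(\lambda\alpha,\lambda'\beta)$ with $\lambda,\lambda'\in k_0^\times$.
\item $\pair\alpha\beta\neq0$.
\end{enumerate}
\end{prop}

\begin{proof}
Twisting $L$ by a multiple of the point $F(P)$ changes $o_P(\alpha)$ and $o_P(\beta)$ by opposite amounts, and does not change $\pair\alpha\beta$. We may thus assume that $L$ has degree zero, with multiplier $c$. We use the multiplier $c^{-1}$ for $L^{-1}$.

By \eqref{eq:positive}, the indices of the four orders of $\alpha$ and $\beta$ at $P$ and $Q$ add up to at least $2$. So equality holds in Lemma~\ref{lem:slopes} for both forms. Since $\ell_1$ and $\ell_2$ are linearly independent over $\mathbb Q$, the first equation in \eqref{eq:slopes} determines the slopes $i_1,i_2$ of $\alpha$ in terms of $c$. It also shows that the slopes of $\beta$ are $-i_1,-i_2$. The second equation then determines $o_P(\alpha)$, and the equality in the lemma determines $o_Q(\alpha)$.

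Let $(\alpha_1,\beta_1)$ be another positive pair. By what we have just seen, $\alpha_1$ and $\alpha$ have the same orders at $P$ and $Q$. Choose $\lambda$ so that their leading terms at $P$ cancel in $\alpha_1-\lambda\alpha$. If this form were nonzero, then $(\alpha_1-\lambda\alpha,\beta)$ would be a positive pair whose first member has a different order at $P$. That is impossible, so $\alpha_1=\lambda\alpha$. By symmetry, $\beta_1$ is a multiple of $\beta$. This proves (1).

For (2), write $\alpha=\sum a_iz^i\,dz/z$ and $\beta=\sum b_jz^j\,dz/z$ on the annulus over $I_1$, and fix $s\in I_1$. The slopes are constant near $s$. Hence $v(a_i)+is$ attains its minimum only at $i=i_1$, and $v(b_j)+js$ only at $j=-i_1$. It follows that
\[
v(a_ib_{-i})>v(a_{i_1}b_{-i_1})\qquad\text{for all }i\neq i_1.
\]
Integers prime to $p$ have valuation zero, so $\sum_{p\nmid i}a_ib_{-i}/i\neq0$. By \eqref{eq:pairing}, this sum is the coefficient of $dZ/Z$ in $\pair\alpha\beta$.
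\end{proof}

\subsection{Tensors}
Let $M$ and $N$ be finite-dimensional spaces of exact $L$-forms and exact $L^{-1}$-forms on $E$, respectively. Write $\mu$ for the linear map on $M\otimes N$ induced by the pairing. Expanding both factors in a parameter at $P$, we associate to $\rho\in M\otimes N$ a series
\[
\sum_{i,j}c_{ij}\,z_1^iz_2^j\,\frac{dz_1}{z_1}\frac{dz_2}{z_2},
\]
which is nonzero if $\rho\neq0$. In that case put $o_P(\rho)=\min\{i+j\mid c_{ij}\neq0\}$. Define $o_Q(\rho)$ similarly.

\begin{prop}\label{prop:tensors}
Assume that $\pair\alpha\beta$ has residue zero at $F(P)$ and at $F(Q)$, for all $\alpha\in M$ and $\beta\in N$. If $\rho\in M\otimes N$ is nonzero, with $o_P(\rho)\geq0$ and $o_Q(\rho)\geq0$, then $\mu(\rho)\neq0$.
\end{prop}

\begin{proof}
The orders at $P$ and at $Q$ define two complete flags in $M$. Two complete flags admit a common adapted basis. So $M$ has a basis $(\alpha_m)$ whose orders at $P$ are pairwise distinct and whose orders at $Q$ are pairwise distinct. Choose such a basis $(\beta_n)$ of $N$ as well, and write $\rho=\sum r_{mn}\,\alpha_m\otimes\beta_n$.

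The part of lowest total degree in the expansion of $\alpha_m\otimes\beta_n$ at $P$ is a single monomial, and different pairs $(m,n)$ give different monomials. Therefore
\[
o_P(\rho)=\min\{o_P(\alpha_m)+o_P(\beta_n)\mid r_{mn}\neq0\}.
\]
None of the sums $o_P(\alpha_m)+o_P(\beta_n)$ is zero. Indeed, by \eqref{eq:pairing}, such a sum would give $\pair{\alpha_m}{\beta_n}$ a simple pole at $F(P)$, and hence a nonzero residue. The same statements hold at $Q$.

Thus $(\alpha_m,\beta_n)$ is a positive pair whenever $r_{mn}\neq0$. By Proposition~\ref{prop:pairs}, only one coefficient $r_{mn}$ is nonzero, and $\mu(\rho)=r_{mn}\pair{\alpha_m}{\beta_n}\neq0$.
\end{proof}


\section{Limits along a chain of elliptic curves}\label{sec:chain}

We keep the pointed curve $(E,P,Q)$ over $k_0$ from Section~\ref{sec:tate}. The valuation of $k_0$ plays no further role.

\subsection{The smoothing}
Take copies $(Y_n,P_n,Q_n)$ of $(E,P,Q)$ for $n=1,\dots,g$, and form a nodal chain by identifying $Q_n$ with $P_{n+1}$ for $n<g$. Let $Y_n^\circ$ be the complement of the nodes in $Y_n$. At each node, choose parameters $z$ and $w$ on the two branches.

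We smooth the chain by plumbing. Modulo each power of $t$, we take the trivial deformations of the $Y_n^\circ$ and glue them, by means of the chosen parameters, to the deformations $zw=t$ of the nodes. By Grothendieck's existence theorem, this defines a flat projective curve over $k_0[[t]]$. Its generic fiber is smooth of genus $g$.

Let $K$ be a finite extension of $k_0((t))$, with valuation ring $R$, uniformizer $\pi$, and valuation $\nu$ normalized by $\nu(t)=1$. Denote by $\sX$ the family over $R$ obtained by base change, and by $\sX'$ its Frobenius twist over $R$. The latter is obtained by plumbing the curves $Y_n'$, with local equations $ZW=t^p$.

\subsection{Reductions and residues}
Let $\sL$ be a line bundle on $\sX'$, and let $\alpha$ be a section of $\omega_{\sX/R}\otimes F^*\sL$ over the generic fiber $\sX_K$. We say that $\alpha$ is \emph{integral along} a component $Y$ of the chain if it is regular at the generic point of $Y$. In that case it is regular along $Y^\circ$, because $\sX$ is smooth over $R$ there. Its restriction to $Y$ is called its \emph{reduction}.

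Consider a node where $Y$ meets a component $\widetilde Y$, with $z$ the parameter on $Y$. The completed local ring of $\sX$ there is $R[[z,w]]/(zw-t)$. After choosing a generator of $\sL$, we can write
\begin{equation}\label{eq:node}
\alpha=\sum_{i\in\Z}a_iz^i\,\frac{dz}z=-\sum_{i\in\Z}a_it^iw^{-i}\,\frac{dw}w,\qquad a_i\in K.
\end{equation}
The form $\alpha$ is integral along $Y$ if and only if all the $a_i$ lie in $R$. Reducing them modulo $\pi$ then gives the Laurent expansion of its reduction. The coefficients $a_it^i$ play the same role for $\widetilde Y$. All of this applies as well to differentials on $\sX'_K$, with $Z,W,t^p$ in place of $z,w,t$.

\begin{lemma}\label{lem:residue}
Let $\sigma$ be a regular differential on $\sX'_K$ which is integral along a component $Y'$. Then its reduction on $Y'$ has residue zero at each node.
\end{lemma}

\begin{proof}
For $1\le n<g$, let $r_n\in K$ be the coefficient of $dZ/Z$ in the expansion of $\sigma$ at the $n$-th node, where $Z$ is the parameter on $Y_n'$. Put $r_0=0$. It suffices to show that all the $r_n$ vanish.

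For this we may rescale $\sigma$, and assume that it is a global section of $\omega_{\sX'/R}$. Modulo $\pi^m$, it restricts to a regular relative differential on the constant curve $(Y_n^\circ)'\otimes_{k_0}R/\pi^m$. For $n<g$, the residues of this differential at $F(Q_n)$ and $F(P_n)$ are $r_n$ and $-r_{n-1}$. The residue theorem on $Y_n'$, extended linearly to $R/\pi^m$, gives $r_n\equiv r_{n-1}\pmod{\pi^m}$. Since $m$ is arbitrary, we get $r_n=0$ by induction on $n$.
\end{proof}

\subsection{Injectivity of the Petri map}

\begin{prop}\label{prop:example}
On the geometric generic fiber of the smoothing, the Petri map $\mu_L$ is injective for every line bundle $L$.
\end{prop}

\begin{proof}
Choose $K$ so that $L$ is defined on $\sX'_K$. The special fiber is of compact type, so $\Pic^0_{\sX'/R}$ is an abelian scheme; see \cite[\S\S9.2, 9.4]{BLR90}. Also, $\sX'$ has a section through its smooth locus. Twisting by a multiple of this section to reach degree zero, we see that $L$ extends to a line bundle $\sL$ on $\sX'$.

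Put
\[
M=H^0(\sX'_K,B\otimes L),\qquad N=H^0(\sX'_K,B\otimes L^{-1}).
\]
For each component $Y$, the sections integral along $Y$ form $R$-lattices $M_Y\subset M$ and $N_Y\subset N$. On the smooth locus of $\sX/R$, the Cartier operator and the pairing commute with base change. Hence reduction identifies
\[
\overline M_Y=M_Y/\pi M_Y\qquad\text{and}\qquad\overline N_Y=N_Y/\pi N_Y
\]
with spaces of exact forms on $Y$, regular outside the nodes, with values in $\sL|_{Y'}$ and its inverse. Moreover, for $\alpha\in M_Y$ and $\beta\in N_Y$, the differential $\pair\alpha\beta$ is integral along $Y'$, and its reduction is the pairing of the reductions. By Lemma~\ref{lem:residue}, the spaces $\overline M_Y$ and $\overline N_Y$ satisfy the residue hypothesis of Proposition~\ref{prop:tensors}.

Let $\rho\in M\otimes_KN$ be nonzero. For each component $Y$, put
\[
h(Y)=\max\{\nu(\lambda)\mid\lambda\in K^\times,\ \rho\in\lambda\,(M_Y\otimes_R N_Y)\}.
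\]
Choose $Y$ with $h(Y)$ minimal, and scale $\rho$ so that $h(Y)=0$. Then $\rho$ has a nonzero reduction $\bar\rho\in\overline M_Y\otimes\overline N_Y$. We claim that $\bar\rho$ has nonnegative order at both marked points of $Y$.

This is clear at a marked point which is not a node, since all the forms are regular there. At a node where $Y$ meets $\widetilde Y$, use \eqref{eq:node} in both factors to write
\[
\rho=\sum_{i,j}c_{ij}\,z_1^iz_2^j\,\frac{dz_1}{z_1}\frac{dz_2}{z_2}.
\]
As $h(\widetilde Y)\geq0$, the tensor $\rho$ lies in $M_{\widetilde Y}\otimes N_{\widetilde Y}$. So its coefficients in the parameter $w$, which are the $c_{ij}t^{i+j}$, lie in $R$. In other words,
\[
\nu(c_{ij})+i+j\geq0\qquad\text{for all }i,j.
\]
The monomials occurring in $\bar\rho$ are those with $\nu(c_{ij})=0$. They therefore satisfy $i+j\geq0$, which proves the claim.

Proposition~\ref{prop:tensors} now gives $\mu(\bar\rho)\neq0$. This differential is the reduction of $\mu_L(\rho)$ on $Y'$, so $\mu_L(\rho)\neq0$.
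\end{proof}

\begin{thm}\label{thm:petri}
If $X$ is a general curve of genus $g\geq2$, then $\mu_L$ is injective for every line bundle $L$ on $X'$.
\end{thm}

\begin{proof}
The moduli space of curves of genus $g$ over $k$ is irreducible \cite{DM69}. Proposition~\ref{prop:example} provides a curve with the required property over an extension of $k$. So it is enough to show that the property is open in families.

If $H^0(B\otimes L)$ and $H^0(B\otimes L^{-1})$ are both nonzero, then both line bundles $\omega_X\otimes F^*L^{\pm1}$ have nonnegative degree. Thus only the degrees $e$ with $p|e|\leq2g-2$ need to be considered.

Restriction to the diagonal $\Delta\colon X'\to X'\times X'$, followed by the pairing, gives a surjection
\[
(B\otimes L)\boxtimes(B\otimes L^{-1})\longrightarrow\Delta_*\omega_{X'}.
\]
If $\mathscr K_L$ is its kernel, then $\ker\mu_L=H^0(X'\times X',\mathscr K_L)$. In a family of pairs $(X,L)$, the source and the target are flat over the base. So $\mathscr K_L$ is flat, and its formation commutes with base change. By semicontinuity, the locus where $\ker\mu_L\neq0$ is closed in the relative Picard scheme of each degree $e$. These schemes are proper over the base of the family of curves, and finitely many degrees are involved. The required openness follows.
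\end{proof}


\section{Brill--Noether loci}\label{sec:BN}

For $L\in\Pic^e(X')$, we have $\chi(B\otimes L)=(p-1)e$. Let $r$ and $s$ be positive integers with $r-s=(p-1)e$, and put
\[
W_{r,s}=\{L\in\Pic^e(X')\mid h^0(B\otimes L)\geq r\}=\{L\in\Pic^e(X')\mid h^1(B\otimes L)\geq s\},
\]
with its determinantal scheme structure. In particular, $W_{1,1}=\Theta$. Denote by $\theta$ the numerical class of the classical theta divisor.

\begin{thm}\label{thm:BN}
Let $X$ be a general curve of genus $g\geq2$. Then $W_{r,s}$ is nonempty if and only if $rs\leq g$. In that case:
\begin{enumerate}
\item It is normal and Cohen--Macaulay, of pure dimension $g-rs$.
\item Its singular locus is $W_{r+1,s+1}$.
\item Its numerical class is
\[
(p-1)^{rs}\prod_{i=0}^{r-1}\frac{i!}{(s+i)!}\cdot\theta^{rs}.
\]
\end{enumerate}
\end{thm}

\begin{proof}
The deduction from Theorem~\ref{thm:petri} is the usual one; compare \cite[Ch.~IV]{ACGH85} and \cite{HHN21}. Let $L\in W_{r,s}$. Choose bases $\alpha_1,\dots,\alpha_a$ of $H^0(B\otimes L)$ and $\beta_1,\dots,\beta_b$ of $H^0(B\otimes L^{-1})$. On a neighborhood of $L$ in $\Pic^e(X')$, the cohomology of the twists of $B$ is computed by a $b\times a$ matrix $A$ of regular functions vanishing at $L$. The scheme $W_{r,s}$ is defined there by the minors of $A$ of size $a-r+1$.

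The derivative of $A$ along $\xi\in H^1(\cO_{X'})$ is, up to sign, the map $H^0(B\otimes L)\to H^1(B\otimes L)$ given by cup product with $\xi$. By Serre duality, the differentials at $L$ of the entries of $A$ are therefore the forms
\[
\pm\mu_L(\alpha_i\otimes\beta_j)\in H^0(\omega_{X'}).
\]
These are linearly independent by Theorem~\ref{thm:petri}. So $A$, viewed as a morphism to the space of $b\times a$ matrices, is smooth at $L$.

The scheme of matrices of rank at most $a-r=b-s$ has codimension $rs$. It is normal and Cohen--Macaulay in every characteristic \cite{HE71}, and its singular locus consists of the matrices of smaller rank. This proves (1) and (2), and shows that $W_{r,s}$ is empty if $rs>g$.

It remains to compute the class. Let $\mathscr P$ be a Poincar\'e bundle normalized at a point of $X'$, and let $\mathrm{pr}$ be the projection to $\Pic^e(X')$. For every line bundle $H$ on $X'$, the total Chern class of $-R\mathrm{pr}_*(H\otimes\mathscr P)$ is numerically $\exp(\theta)$; see \cite{KL74}. Since $B$ has a filtration with $p-1$ line bundle quotients, the corresponding class for $B$ is $\exp((p-1)\theta)$. The Porteous formula applies, because $W_{r,s}$ is empty or of the expected dimension. It gives the class
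\[
\det\Big(\frac{((p-1)\theta)^{s+j-i}}{(s+j-i)!}\Big)_{1\leq i,j\leq r}
=(p-1)^{rs}\prod_{i=0}^{r-1}\frac{i!}{(s+i)!}\cdot\theta^{rs},
\]
where entries with $s+j-i<0$ are zero. This class is nonzero when $rs\leq g$, so $W_{r,s}$ is then nonempty.
\end{proof}

\begin{thm}\label{thm:theta}
Let $X$ be a general curve of genus $g\geq2$. Then
\[
\mult_L\Theta=h^0(X',B\otimes L)\qquad\text{for every }L\in\Pic^0(X').
\]
The divisor $\Theta$ is smooth if $g\leq3$. If $g\geq4$, its singular locus is nonempty of pure dimension $g-4$. If $g=4$, it consists of $2(p-1)^4$ ordinary double points.
\end{thm}

\begin{proof}
Let $L\in\Theta$ and $a=h^0(B\otimes L)$. By the preceding proof, $\Theta$ is defined near $L$ by the determinant of an $a\times a$ matrix whose entries are part of a regular system of parameters. Its multiplicity is thus $a$, and its singular locus is $W_{2,2}$. The assertions on emptiness and dimension follow from Theorem~\ref{thm:BN}.

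If $g=4$, then $W_{2,2}$ is finite and reduced, of degree $(p-1)^4\cdot4!/12=2(p-1)^4$. At each of its points $a=2$, and the local equation of $\Theta$ is $x_1x_4-x_2x_3$.
\end{proof}

An ample divisor on an abelian variety of dimension at least two is connected. So Theorem~\ref{thm:BN} also recovers Tong's theorem that $\Theta$ is normal and integral for a general curve. In negative degrees, it describes the line subbundles of $B$ considered in \cite{Tan72}.

\begin{cor}
On a general curve of genus $g\geq2$, the largest degree of a line subbundle of $B$ is $\lfloor(g-1)/(p-1)\rfloor$. If $p-1$ divides $g-1$, there are exactly $(p-1)^g$ line subbundles of that degree.
\end{cor}

\begin{proof}
A line bundle of degree $n\geq0$ maps nontrivially to $B$ if and only if its inverse lies in $W_{1,s}$, where $s=1+(p-1)n$. This locus is nonempty exactly when $s\leq g$. If $s=g$, it consists of $(p-1)^g$ reduced points. At each of them the map is unique up to scalars, since $W_{2,g+1}$ is empty. Its image is a subbundle because $n$ is maximal.
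\end{proof}


\section{Ordinary curves}\label{sec:ordinary}

Let $X$ be an ordinary curve of genus $g\geq2$. Put $J=\Pic^0(X)$ and $J'=\Pic^0(X')$. The tangent map of the isogeny $V=F^*\colon J'\to J$ has kernel $H^0(X',B)=0$. Thus $V$ is \'etale, and it is a Galois cover with group $G=\ker V$.

We have
\begin{equation}\label{eq:dirac}
\Theta\cap G=G\smallsetminus\{0\}.
\end{equation}
Indeed, $0\notin\Theta$ because $X$ is ordinary. If $L\in G$ is nontrivial, then $H^0(X',L)=0$ and $H^0(X,F^*L)\neq0$, whence $H^0(X',B\otimes L)\neq0$. Equation~\eqref{eq:dirac} is the ordinary case of the \emph{Dirac property} of \cite{Ton10}. We will show that no smaller effective divisor contains $G\smallsetminus\{0\}$.

\subsection{A trace relation}
Let $T\subset J$ and $T'\subset J'$ be classical theta divisors. They are irreducible and define principal polarizations. Write $t_a$ for translation by $a$, and $\sim$ for linear equivalence. For a divisor $D$ on an abelian variety, let $\phi_D$ be the homomorphism $a\mapsto[t_a^*D-D]$ to the dual variety; see \cite{Mum70}.

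The following is a statement of Cayley--Bacharach type.

\begin{lemma}\label{lem:trace}
Let $w\in T'$, and let $D$ be an effective divisor on $J'$ with $D\sim\Theta+t_w^*T'$. If $D$ contains $G\smallsetminus\{0\}$, then it contains $0$.
\end{lemma}

\begin{proof}
We first prove the conclusion for an effective divisor $D\sim V^*t_y^*T$, where $y\in T$. Put $H=\cO_J(t_y^*T)$. Every global section of $H$ vanishes at $0$, because $h^0(H)=1$ and $y\in T$. Let $\sigma$ be a section of $V^*H$ with divisor $D$. The sum of its translates under $G$ descends to a section of $H$. Evaluating at the origin, we find
\[
\sum_{a\in G}\sigma(a)=0
\]
in the fiber of $H$ at $0$. Hence, if $\sigma$ vanishes on $G\smallsetminus\{0\}$, it vanishes at $0$ as well.

It remains to show that, for each $w\in T'$, there is $y\in T$ with $\Theta+t_w^*T'\sim V^*t_y^*T$. Under the principal polarizations, the dual of $V$ is the norm map of $F$, and its composition with $V$ is multiplication by $p$. So $V^*T$ is algebraically equivalent to $pT'$. On the other hand, $\Theta$ is algebraically equivalent to $(p-1)T'$; see \cite[\S1.2]{Ton10}. Thus, for each $y\in J$, there is a unique $\psi(y)\in J'$ such that
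\[
V^*t_y^*T\sim\Theta+t_{\psi(y)}^*T'.
\]
The map $\psi$ is a translate of the isogeny $\phi_{T'}^{-1}\circ V^\vee\circ\phi_T$, and hence is finite.

For $y\in T$, apply the first paragraph to $\Theta+t_{\psi(y)}^*T'$. By \eqref{eq:dirac}, we get $0\in t_{\psi(y)}^*T'$, that is, $\psi(y)\in T'$. So $\psi(T)$ is a closed subset of $T'$ of dimension $g-1$. Since $T'$ is irreducible, $\psi(T)=T'$.
\end{proof}

\subsection{Reducedness}

\begin{thm}\label{thm:ordinary}
If $X$ is ordinary, then $\Theta$ is reduced. Moreover, each irreducible component of $\Theta$ contains a point of $\ker V$ that lies on no other component.
\end{thm}

\begin{proof}
Let $S$ be an irreducible component of $\Theta$, with its reduced structure. Suppose that $S$ has multiplicity at least two in $\Theta$, or that every point of $S\cap G$ lies on another component. In both cases, the effective divisor $\Theta-S$ contains $G\smallsetminus\{0\}$. It does not contain $0$, by \eqref{eq:dirac}.

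Put $\phi=\phi_{T'}^{-1}\circ\phi_S$, an endomorphism of $J'$. For $b\in J'$ and $w\in T'$, the theorem of the square gives
\[
(\Theta-S)+t_b^*S+t_{w-\phi(b)}^*T'\ \sim\ \Theta+t_w^*T'.
\]
By Lemma~\ref{lem:trace}, the divisor on the left contains $0$. If $b\notin S$, neither of its first two summands does, and therefore $w-\phi(b)\in T'$.

This holds for all $w\in T'$. So, for $b\notin S$, translation by $-\phi(b)$ preserves $T'$. As $T'$ defines a principal polarization, we get $\phi(b)=0$. Thus $\phi$ vanishes on a dense open set, and hence $\phi_S=0$. This means that $S$ is algebraically equivalent to zero, which is impossible for a nonzero effective divisor.
\end{proof}


\begin{thebibliography}{BCGGM18}

\bibitem[ACGH85]{ACGH85}
E.~Arbarello, M.~Cornalba, P.~Griffiths and J.~Harris,
\emph{Geometry of algebraic curves, Vol.~I}, Springer, 1985.

\bibitem[AEG24]{AEG24}
O.~Amini, E.~Esteves and E.~Garcez,
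\emph{Limit canonical series}, arXiv:2410.13543, 2024.

\bibitem[BCGGM18]{BCGGM18}
M.~Bainbridge, D.~Chen, Q.~Gendron, S.~Grushevsky and M.~M\"oller,
\emph{Compactification of strata of Abelian differentials}, Duke Math.~J. 167 (2018), 2347--2416.

\bibitem[BLR90]{BLR90}
S.~Bosch, W.~L\"utkebohmert and M.~Raynaud,
\emph{N\'eron models}, Springer, 1990.

\bibitem[CDPR12]{CDPR12}
F.~Cools, J.~Draisma, S.~Payne and E.~Robeva,
\emph{A tropical proof of the Brill--Noether theorem}, Adv.~Math. 230 (2012), 759--776.

\bibitem[DM69]{DM69}
P.~Deligne and D.~Mumford,
\emph{The irreducibility of the space of curves of given genus}, Publ.~Math.~IH\'ES 36 (1969), 75--109.

\bibitem[EH83]{EH83}
D.~Eisenbud and J.~Harris,
\emph{A simpler proof of the Gieseker--Petri theorem on special divisors}, Invent.~Math. 74 (1983), 269--280.

\bibitem[FvdP04]{FvdP04}
J.~Fresnel and M.~van der Put,
\emph{Rigid analytic geometry and its applications}, Birkh\"auser, 2004.

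\bibitem[Gie82]{Gie82}
D.~Gieseker,
\emph{Stable curves and special divisors: Petri's conjecture}, Invent.~Math. 66 (1982), 251--275.

\bibitem[HE71]{HE71}
M.~Hochster and J.~Eagon,
\emph{Cohen--Macaulay rings, invariant theory, and the generic perfection of determinantal loci}, Amer.~J.~Math. 93 (1971), 1020--1058.

\bibitem[HHN21]{HHN21}
G.~Hitching, M.~Hoff and P.~Newstead,
\emph{Nonemptiness and smoothness of twisted Brill--Noether loci}, Ann.~Mat.~Pura Appl. 200 (2021), 685--709.

\bibitem[Jos04]{Jos04}
K.~Joshi,
\emph{Stability and locally exact differentials on a curve}, C.~R.~Math.~Acad.~Sci.~Paris 338 (2004), 869--872.

\bibitem[JP14]{JP14}
D.~Jensen and S.~Payne,
\emph{Tropical independence I: shapes of divisors and a proof of the Gieseker--Petri theorem}, Algebra Number Theory 8 (2014), 2043--2066.

\bibitem[KL74]{KL74}
S.~Kleiman and D.~Laksov,
\emph{Another proof of the existence of special divisors}, Acta Math. 132 (1974), 163--176.

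\bibitem[Mum70]{Mum70}
D.~Mumford,
\emph{Abelian varieties}, Oxford University Press, 1970.

\bibitem[PS03]{PS03}
F.~Pop and M.~Sa\"idi,
\emph{On the specialization homomorphism of fundamental groups of curves in positive characteristic}, in Galois groups and fundamental groups, MSRI Publ. 41 (2003), 107--118.

\bibitem[Ray82]{Ray82}
M.~Raynaud,
\emph{Sections des fibr\'es vectoriels sur une courbe}, Bull.~Soc.~Math.~France 110 (1982), 103--125.

\bibitem[Ray02]{Ray02}
M.~Raynaud,
\emph{Sur le groupe fondamental d'une courbe compl\`ete en caract\'eristique $p>0$}, Proc.~Sympos.~Pure Math. 70 (2002), 335--351.

\bibitem[Tam04]{Tam04}
A.~Tamagawa,
\emph{Finiteness of isomorphism classes of curves in positive characteristic with prescribed fundamental groups}, J.~Algebraic Geom. 13 (2004), 675--724.

\bibitem[Tan72]{Tan72}
H.~Tango,
\emph{On the behavior of extensions of vector bundles under the Frobenius map}, Nagoya Math.~J. 48 (1972), 73--89.

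\bibitem[Tei14]{Tei14}
M.~Teixidor i Bigas,
\emph{Injectivity of the Petri map for twisted Brill--Noether loci}, Manuscripta Math. 145 (2014), 389--397.

\bibitem[Ton10]{Ton10}
J.~Tong,
\emph{Diviseur th\^eta et formes diff\'erentielles}, Math.~Z. 264 (2010), 521--569.

\bibitem[Wel85]{Wel85}
G.~Welters,
\emph{A theorem of Gieseker--Petri type for Prym varieties}, Ann.~Sci.~\'Ecole Norm.~Sup. 18 (1985), 671--683.

\end{thebibliography}

\end{document}
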